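\documentclass[11pt, fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}
\def\dd{\mathrm d}
\def\p{\partial}
\def\id{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Parallel Limit of Light in Gravitational Waves:\\ Exact Solutions and Unavoidable Caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain exact light rays, eikonals and Maxwell fields which depend smoothly on the direction of the light as it becomes parallel to a plane gravitational wave of arbitrary amplitude and waveform. This extends the known first-order resolution of the parallel limit and determines its accuracy and range. We then show that smoothness forces the wave fronts to be astigmatic, and derive a necessary and sufficient condition for a twice differentiable family of them to avoid focusing. In a weak burst of amplitude $\varepsilon$, all such families focus at retarded times of order $1/\varepsilon$, whereas slightly less regular ones remain free of caustics up to times of order $1/\varepsilon^2$.
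\end{abstract}

\section{Introduction}

Light travelling almost parallel to a plane gravitational wave (GW) is a delicate case for perturbation theory. Several first-order expressions for rays, phases and fields \cite{Finn,Angelil,Park} contain the factor
\begin{equation}
	\varPsi = \frac12 \frac{A^{ij} m_i m_j}{1 - n^k m_k}
	= \cos^2(\theta/2)\,[A_+ \cos 2\phi + A_\times \sin 2\phi]\,.
\end{equation}
Here $A$ is the GW polarisation tensor, and $\theta,\phi$ are the polar angles of the light direction $m$ about the GW direction $n$. The limit of $\varPsi$ as $m \to n$ depends on the azimuth $\phi$.

Mieling and Palenta \cite{MP} traced this ambiguity to the initial or boundary data. At first order in the GW amplitude $\varepsilon$, they gave rays and an eikonal whose parallel limits exist. Their eikonal describes normal emission from a plane. For this setup, the amplitude of geometrical optics was computed at first order in Ref.~\cite{Mieling} and found to grow linearly with distance. Maxwell's equations were solved at first order in Ref.~\cite{MCP} (see also Ref.~\cite{Lou}). Ref.~\cite{MCP} also shows that, for analytic metrics and data, solutions exist near the emitter and are analytic in $m$ and $\varepsilon$. Beyond first order, the optics of point sources is known exactly \cite{Harte}, as are separated wave solutions \cite{Ward,Montanari,Adamo,HMOS}, but the latter are singular at $m=n$. To our knowledge, no explicit non-perturbative resolution has been given, and it has not been determined how regular a resolution can be without producing caustics.

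Here, we settle both questions. Our results are the following.
\begin{enumerate}
\item[(i)] For every plane wave in Rosen form, the rays and the eikonal of normal emission are given by quadratures, \cref{eq:rays,eq:psi}. They are infinitely differentiable in $m$, including at $m=n$.
\item[(ii)] The first-order eikonal of Ref.~\cite{MP} obeys the error bound \eqref{eq:error}, uniformly in the angle. The exact solution ends at the caustic \eqref{eq:caustic}.
\item[(iii)] Other smooth data cannot remove such caustics. For every family of wave fronts that is twice differentiable in $m$, the shear averages to zero around $n$. This leads to the sharp criterion \eqref{eq:criterion} for the absence of focal points. The obstruction disappears if the first derivatives in $m$ are only required to be Lipschitz continuous.
\item[(iv)] There are explicit exact Maxwell fields which generalise plane waves and are entire functions of the transverse wave vector.
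\end{enumerate}
We treat rays in \Cref{s:rays}, the eikonal in \Cref{s:eikonal}, general wave fronts in \Cref{s:fronts}, and the electromagnetic field in \Cref{s:maxwell}.

\section{Null Geodesics}
\label{s:rays}

Consider the Rosen metric
\begin{equation}
	g = -\dd U\,\dd V + \gamma_{ab}(U)\,\dd y^a \dd y^b\,,
	\qquad U = t-z\,,\quad V = t+z\,,
\end{equation}
where $\gamma$ is smooth and positive definite on an open interval $I$. No field equations or smallness conditions are imposed unless stated. In the spatial coordinates $(x^i) = (y^1,y^2,z)$ we write
\begin{equation}
	n = (0,0,1)\,,\qquad m = (e \sin\theta, c)\,,\qquad e = (\cos\phi,\sin\phi)\,,\qquad c = \cos\theta\,.
\end{equation}
Primes on functions of $U$ denote derivatives. For a ray starting at $U = U_0$, set
\begin{equation}
	q(U) = \gamma^{ab}(U)\, m_a m_b\,,\qquad
	\lambda = (c^2 + q_0)^{-1/2}\,,\qquad
	\nu = 1 - \lambda c\,,
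\end{equation}
where the subscript $0$ denotes evaluation at the starting point. These quantities are smooth in $m$ on the whole sphere. They satisfy $\lambda^2 q_0 = \nu(1+\lambda c)$, and $\nu > 0$ except at $m = n$.

We choose the null initial momentum $p = -\dd t + \lambda\, m_i \dd x^i$. The components $p_V = -\nu/2$ and $p_a = \lambda m_a$ are conserved, and Hamilton's equations give
\begin{equation}
	\dot U = \nu\,,\qquad \dot y^a = \lambda \gamma^{ab} m_b\,,\qquad \ddot V = \lambda^2 q'(U)\,,\qquad \dot V(0) = 1+\lambda c\,.
\end{equation}
The usual solution \cite{Poplawski,MP} obtains $V$ from the null condition, which requires a division by $p_V$. Integrating the second-order equation instead, one finds
\begin{equation}
\label{eq:rays}
\begin{aligned}
	U &= U_0 + \nu s\,,\qquad V = V_0 + (1+\lambda c)\,s + \lambda^2 W\,,\\
	y^a &= y_0^a + \lambda \int_0^s \gamma^{ab}(U_0+\nu s')\, m_b\,\dd s'\,,
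\end{aligned}
\end{equation}
where
\begin{equation}
	W = \int_0^s (s-s')\, q'(U_0+\nu s')\,\dd s'\,,
	\qquad
	\nu W = \int_0^s [\,q(U_0+\nu s') - q_0\,]\,\dd s'\,.
\end{equation}
These rays are exact and manifestly smooth in $m$. For comparison, the improved momentum of Ref.~\cite[Eq.~(2.21)]{MP} differs from the unperturbed one by a multiple of $(m-n)\varPsi$. It is therefore continuous at $m=n$, but not differentiable there.

\section{Eikonal Equation}
\label{s:eikonal}

Let $\xi = m_i x^i$. Normal emission from the plane $\Sigma = \{\xi = 0\}$ with frequency $\omega$ is described by the boundary value problem \cite{Mieling,MP}
\begin{equation}
	\label{eq:bvp}
	g^{-1}(\dd\psi,\dd\psi) = 0\,,\qquad \psi|_\Sigma = -\omega t\,,\qquad g^{-1}(\dd \psi,\dd\xi)|_\Sigma > 0\,.
\end{equation}

\subsection{Non-Perturbative Solution}
\label{s:exact}

On $\Sigma$, these conditions force $\dd\psi = \omega(-\dd t + \lambda\,\dd\xi)$. The characteristics are thus the rays \eqref{eq:rays}, and they leave $\Sigma$ transversally. Since $\psi$ is constant along them, $\psi = -\omega t_0$. Forming $t$ and $\xi$ from \cref{eq:rays} yields the solution in parametric form:
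\begin{equation}
	\label{eq:psi}
	U = U_0 + \nu s\,,\qquad
	\xi = \frac{s}{\lambda} + \frac{\lambda(1+\nu)}{2}\,W\,,\qquad
	\psi = \omega\left(-t + s + \frac{\lambda^2}{2}\,W\right).
\end{equation}
It remains to invert the map $(U_0,s) \mapsto (U,\xi)$.

For $m \neq \pm n$, eliminating $s$ gives
\begin{equation}
	\xi = -\frac c2 (U-U_0) + f(\lambda) \int_{U_0}^U q\,\dd U'\,,
	\qquad f(\lambda) = \frac{\lambda(2-c\lambda)}{2(1-c\lambda)^2}\,.
\end{equation}
We differentiate with respect to $U_0$ at fixed $U$, using
\begin{equation}
	q_0 f - \frac c2 = \frac{1}{\lambda\nu}\,,\qquad
	\frac{\dd f}{\dd\lambda} = \frac1{\nu^3}\,,\qquad
	\frac{\dd\lambda}{\dd U_0} = -\frac{\lambda^3 q_0'}{2}\,.
\end{equation}
The result is $\p\xi/\p U_0 = -J/(\lambda\nu)$, where
\begin{equation}
	\label{eq:jacobian}
	J = 1 + \frac{\lambda^4 q_0'}{2\nu^2}\int_{U_0}^U q\,\dd U'
	= 1 + \frac{\lambda^2 (1+\lambda c)}{2}\, q_0' \int_0^s \frac{q(U_0+\nu s')}{q_0}\,\dd s'\,.
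\end{equation}
Hence the Jacobian determinant of $(U_0,s) \mapsto (U,\xi)$ is $J/\lambda$. As $m \to \pm n$, the last integrand stays bounded while $q_0' \to 0$, so this remains true at $m = \pm n$ with $J=1$.

By the implicit function theorem, \cref{eq:psi} defines $\psi$ locally as a smooth function of $x$ and $m$ jointly, wherever $J \neq 0$. For $m \neq n$ and fixed $U$, the distance $\xi$ increases strictly as $U_0$ decreases from $U$, up to the first zero of $J$. The solution is thus single-valued up to that zero. At a zero of $J$ one has $q_0' \neq 0$, so the second derivative
\begin{equation}
	\p_\xi^2 \psi = \omega\,\frac{\dd\lambda/\dd U_0}{\p\xi/\p U_0}
\end{equation}
(taken at fixed $t$ and $U$) diverges. The zeros of $J$ are therefore caustics.

For $m = n$ one has $\lambda = 1$ and $\nu = W = 0$, so that $(U_0,s) \mapsto (U,\xi)$ is the identity. On any compact set it is then invertible for all $m$ near $n$. We conclude:

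\emph{For every Rosen metric, \cref{eq:psi} solves the problem \eqref{eq:bvp} up to the first zero of $J$. On every compact set of events with $\xi \geq 0$, the solution exists for all $m$ near $n$ and is infinitely differentiable in $(x,m)$.}

If $\gamma$ depends smoothly on an amplitude $\varepsilon$, the same argument gives joint smoothness in $(x,m,\varepsilon)$. The ambiguity is thus absent at every order of perturbation theory. Explicitly, writing $\psi = \omega(\lambda\xi - t - \lambda^2\nu W/2)$ and noting that $\nu$ and $W$ are $O(\theta^2)$, one has at any amplitude
\begin{equation}
	\psi = \omega\left[\xi - t - \tfrac12\, \xi\, (\gamma^{ab}(U) - \delta^{ab})\, m_a m_b\right] + O(\theta^4)\,.
\end{equation}

\subsection{Accuracy and Range of the Perturbative Solution}

Suppose now that
\begin{equation}
	q = \sin^2\theta\,(1+\eta(U))\,,\qquad |\eta| \leq \varepsilon\,,
\end{equation}
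with $\varepsilon$ below a small numerical constant. In this subsection, all error terms have purely numerical constants. Define
\begin{equation}
	\psi_1 = \omega\left[\xi - t - \frac{1+c}{2}\int_{U_r}^U \eta\,\dd U'\right],
	\qquad U_r = U - (1-c)\,\xi\,,
\end{equation}
continuing $\eta$ beyond $I$ with the same bound if necessary. For $\gamma^{ab} = \delta^{ab} - \varepsilon h^{ab}$ one has $\eta = -\varepsilon h(e,e)$, and $\psi_1$ is the first-order eikonal of Refs.~\cite{Mieling,MP}.

Since $\sin^2\theta \leq 2(1\pm c)$, we have
\begin{equation}
	\label{eq:estimates}
	\lambda = 1 + O(\varepsilon\sin^2\theta)\,,\qquad
	1 \pm \lambda c = (1 \pm c)(1+O(\varepsilon))\,,\qquad
	\xi = s\,(1+O(\varepsilon))\,.
\end{equation}
Put $\omega = 1$ for the moment. Along a ray, both its momentum $p$ and $\dd\psi_1$ are of the form $-\dd t + \alpha\,\dd U + w\,\dd\xi$, with
\begin{equation}
\begin{aligned}
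	p&: & \alpha &= \frac{\lambda^2(q_0-q)}{2\nu}\,, & w &= \lambda\,,\\
	\dd\psi_1&: & \alpha &= -\frac{1+c}{2}\,(\eta-\eta_r)\,, & w &= 1 - \tfrac12\eta_r\sin^2\theta\,,
\end{aligned}
\end{equation}
where $\eta_r = \eta(U_r)$. In both cases $\alpha = O(\varepsilon(1+c))$ and $w - 1 = O(\varepsilon\sin^2\theta)$. The squared norm of such a covector is
\begin{equation}
	-1 + 2\alpha(1-cw) + (c^2+q)\,w^2\,.
\end{equation}
For $\dd\psi_1$, the terms linear in $\eta$ and $\eta_r$ cancel, and the remainder is $O(\varepsilon^2(1+c)\sin^2\theta)$. The difference $\dd\psi_1 - p = \delta\alpha\,\dd U + \delta w\,\dd\xi$ has squared norm $-2c\,\delta\alpha\,\delta w + (c^2+q)\,\delta w^2$, which obeys the same bound. Because $p$ is null,
\begin{equation}
	\frac{\dd\psi_1}{\dd s} = g^{-1}(p,\dd\psi_1)
	= \tfrac12\, g^{-1}(\dd\psi_1,\dd\psi_1) - \tfrac12\, g^{-1}(\dd\psi_1-p,\dd\psi_1-p)\,.
\end{equation}
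The exact eikonal is constant along the ray and agrees with $\psi_1$ on $\Sigma$. Integrating and restoring $\omega$, we obtain
\begin{equation}
	\label{eq:error}
	|\psi - \psi_1| \leq C\,\omega\,\varepsilon^2\,(1+\cos\theta)\sin^2\theta\;\xi\,.
\end{equation}
The numerical constant $C$ is independent of the direction, the distance and the waveform.

The range of the solution follows by inserting \cref{eq:estimates} into \cref{eq:jacobian}:
\begin{equation}
	J = 1 + \tfrac12 (1+c)\sin^2\theta\;\eta'(U_0)\,\xi\,(1+O(\varepsilon))\,.
\end{equation}
Rays emitted when $\eta'(U_0) \geq 0$ have no focal point. All others, provided that they stay in the chart long enough, reach a caustic at
\begin{equation}
	\label{eq:caustic}
	\xi = \frac{2\,(1+O(\varepsilon))}{(1+\cos\theta)\sin^2\theta\;|\eta'(U_0)|}\,.
\end{equation}
For the model $h = A\cos\omega_g U$, the nearest caustic thus lies at $\xi \approx 1/(\varepsilon\omega_g|\varPsi|\sin^2\theta)$. The factor $\varPsi$ has left the eikonal, but it returns in the distance over which the eikonal exists. The first-order term of $J^{-1/2}$ is the linearly growing amplitude of Ref.~\cite[Eq.~(4.26)]{Mieling}, which is now seen to be the onset of this caustic.

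\subsection{Caustic-Free Solutions from Separation of Variables}
\label{s:separated}

Separation of variables gives the exact eikonal \cite{Poplawski,MP}
\begin{equation}
	S = m_a y^a - \frac{1-c}{2}\,V - \frac{1+c}{2}\int^U \gamma^{ab}e_a e_b\,\dd U'\,,
\end{equation}
which was discarded in Ref.~\cite{MP} because it has no parallel limit. Its level sets do converge, however, and any function of an eikonal is again an eikonal. We therefore label each level set by the time $\tau$ at which it meets the world line $x^i = 0$, and put $\psi = -\omega\tau$. This time is determined by
\begin{equation}
	\label{eq:relabelled}
	\frac{1+c}{2}\int_\tau^U \gamma^{ab}e_a e_b\,\dd U' + \frac{1-c}{2}\,(V-\tau) = m_a y^a\,.
\end{equation}
The left-hand side has a strictly negative $\tau$-derivative. So $\tau$ is unique whenever it exists in $I$, and it is smooth in $(x,\theta,\phi)$ up to $\theta = 0$, with
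\begin{equation}
	\tau = U - \frac{m_a y^a}{\gamma^{ab}(U)\,e_a e_b} + O(\theta^2)\,.
\end{equation}
Since $\p_\phi\tau = O(\theta)$, this solution is Lipschitz continuous in $m$ and tends to $-\omega U$. Its level sets are disjoint graphs over all of $(U,y) \in I\times\mathbb R^2$, and so have no caustics. It is in general not differentiable at $m=n$.

We thus have a smooth resolution with caustics and a Lipschitz continuous one without. The next section shows that this is not an accident of our choice of data.

\section{Wave Fronts}
\label{s:fronts}

Fix an event $o$ with $U = U_0$ and $x^i = 0$, and choose the $y^a$ such that $\gamma(U_0) = \id$. By a \emph{beam} we mean any family of smooth eikonals $\psi_m$, defined near $o$ for $m$ near $n$, such that
\begin{equation}
	\dd\psi_m = \omega_m(-\dd t + m_i\,\dd x^i) \quad\text{at } o\,,\qquad \omega_m > 0\,.
\end{equation}
Nothing is assumed about how the light is emitted.

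The curvature $K$ of the wave front at $o$, as seen by the observer $\p_t$, is the restriction of $\nabla\nabla\psi_m/\omega_m$ to the plane orthogonal to $\p_t$ and $m$. We regard $K$ as a symmetric $2\times2$ matrix by means of the rotation about $n\times m$ that takes $n$ to $m$. This rotation is smooth in $m$. It fixes the transverse vector $e_\perp$ orthogonal to $e$, and it takes $e$ to $e_\theta = c\,e - \sin\theta\,\p_z$.

We call the beam \emph{twice differentiable} if, in terms of $\mu = e\sin\theta$,
\begin{equation}
	\label{eq:taylor}
	K = K_1(\mu) + K_2(\mu,\mu) + o(\theta^2)\,,
\end{equation}
with $K_1$ linear and $K_2$ quadratic. This holds whenever the first and second derivatives of $\psi_m$ at $o$ are $C^2$ in $m$ and the parallel member has plane fronts. Denoting the average over $\phi$ by $\langle\,\cdot\,\rangle$, we define the \emph{mean divergence}
\begin{equation}
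	\beta = \langle \tr K_2(e,e)\rangle\,.
\end{equation}
Collimated beams have $\beta = 0$.

\subsection{Focal Points}

We first recall how the curvature of a front determines its focal points (cf.\ Refs.~\cite{Penrose,HarteDrivas} for focusing by plane waves). For $m \neq n$, the level set of $\psi_m$ through $o$ is locally a graph $V = v(U,y)$. Its rays have $p_a/p_V = -\p_a v$, and hence
\begin{equation}
	y(U) = y_0 + \tfrac12\, G(U)\,\nabla v(U_0,y_0)\,,\qquad G(U) = \int_{U_0}^U \gamma^{-1}\,\dd U'\,.
\end{equation}
The ray through $o$ thus has a focal point exactly where
\begin{equation}
	\label{eq:focal}
	\det(\id + G(U) D) = 0\,,\qquad D_{ab} = \tfrac12\,\p_a\p_b v\,|_o\,.
\end{equation}

Let $U_- < U_0 < U_+$ lie in $I$, and put $G_\pm = \pm G(U_\pm)$, which are positive definite. For $U > U_0$, the symmetric matrix $G(U)^{-1} + D$ is strictly decreasing in $U$, and it is positive definite for $U$ close to $U_0$. It is therefore non-singular on $(U_0,U_+)$ if and only if $G_+^{-1} + D \geq 0$. Arguing in the same way to the past, there is no focal point in $(U_-,U_+)$ if and only if
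\begin{equation}
	\label{eq:window}
	-G_+^{-1} \leq D \leq G_-^{-1}\,.
\end{equation}

To relate $D$ to $K$, note that $\Phi = (v-V)/2$ defines the same hypersurface as $\psi_m$. At $o$ one has $\dd\Phi = \dd\psi_m/(\omega_m(1-c))$, so their Hessians on tangent vectors differ by the same factor. We evaluate them on $X_a = \p_a + (\p_a v)\,\p_V$. The only Christoffel symbol which enters is $\Gamma^V_{ab} = \gamma'_{ab}$, giving
\begin{equation}
	B_{ab} := \nabla\nabla\Phi(X_a,X_b) = D_{ab} + \Theta_{ab}\,,\qquad \Theta = \tfrac12\,\gamma'(U_0)\,.
\end{equation}
Since $\p_a v = 2m_a/(1-c)$ at $o$, one has $e_\perp^a X_a = e_\perp$ and
\begin{equation}
	e^a X_a = e + \frac{\sin\theta}{1-c}\,(\p_t+\p_z) = -e_\theta + \frac{\sin\theta}{1-c}\,(\p_t + m^i\p_i)\,.
\end{equation}
The last term is parallel to $\nabla\psi_m$, which the Hessian of $\psi_m$ annihilates. Consequently
\begin{equation}
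	\label{eq:reflection}
	B = \frac{R_e K R_e}{1-\cos\theta}\,,\qquad R_e = \id - 2\,e\otimes e\,.
\end{equation}
The reflection $R_e$ persists as $\theta \to 0$. This is the source of the obstruction.

\subsection{Incompatibility of Smoothness and Absence of Caustics}

Consider a twice differentiable beam whose rays through $o$ have no focal points in $(U_0,U_+)$ for all sufficiently small $\theta > 0$. By \cref{eq:window}, $B$ is bounded below, so \cref{eq:reflection} gives $K \geq -\text{const}\cdot\theta^2\,\id$. Thus $K_1(e) \geq 0$ for every $e$. As $K_1$ is odd, it must vanish. It follows that
\begin{equation}
	B_0(\phi) := \lim_{\theta\to0} B = 2\,R_e\,K_2(e,e)\,R_e\,.
\end{equation}
Define the shear of a symmetric matrix by $\sigma(M) = (M_{11}-M_{22})/2 + iM_{12}$. Under the reflection it transforms as
\begin{equation}
	\sigma(R_e M R_e) = \exp(4i\phi)\,\overline{\sigma(M)}\,.
\end{equation}
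Being quadratic in $e$, the matrix $K_2(e,e)$ contains only the azimuthal harmonics $0$ and $\pm2$. Hence $\sigma(B_0)$ contains only the harmonics $2$, $4$ and $6$, and its mean is zero. The trace is unaffected by $R_e$, so
\begin{equation}
	\label{eq:mean}
	\langle B_0\rangle = \beta\,\id\,.
\end{equation}
The caustic-free fronts of \Cref{s:separated} have $D=0$, that is $B = \Theta$ at every azimuth. \Cref{eq:mean} shows that a twice differentiable beam cannot imitate them unless $\Theta$ is a multiple of the identity. More generally, the inequalities \eqref{eq:window} survive both the limit $\theta\to0$ and the average over $\phi$. They then read
\begin{equation}
	\label{eq:criterion}
	\tfrac12\,\gamma'(U_0) - G_+^{-1} \;\leq\; \beta\,\id \;\leq\; \tfrac12\,\gamma'(U_0) + G_-^{-1}\,.
\end{equation}

This condition is also sufficient. To see this, prescribe on the spacelike slice $t = U_0$ the data
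\begin{equation}
	\psi = m_i x^i + \tfrac12\,\Pi_{ij}x^i x^j\,,\qquad \Pi_{ij}m^j = 0\,,
\end{equation}
and take the root $\p_t\psi<0$ of the eikonal equation. Any given curvature $K$ is realised by choosing for $\Pi_{ij}$ the projection of $K_{ij} + \Gamma^\rho_{ij}\p_\rho\psi|_o$ orthogonal to $m$. The method of characteristics yields a solution near $o$ which is smooth in $(x,m,K)$. The choice $K = \beta(1-c)\,\id$ gives a $C^\infty$ beam with mean divergence $\beta$. By \cref{eq:reflection}, it has $B = \beta\,\id$ for all $m\neq n$, so \cref{eq:window} reduces to \cref{eq:criterion}. We have proved:

\emph{A twice differentiable beam of mean divergence $\beta$, whose rays through $o$ have no focal points in $(U_-,U_+)$ for all sufficiently small $\theta>0$, exists if and only if \cref{eq:criterion} holds. In that case it can be chosen infinitely differentiable. For the interval $(U_0,U_+)$, the same is true with the first inequality alone.}

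In the two-sided case, the assumption that the parallel member has plane fronts is automatic, since \cref{eq:window,eq:reflection} force $K = O(\theta^2)$.

The degree of differentiability cannot be lowered. In the construction just given, choose instead
\begin{equation}
	\label{eq:c11}
	K = (1-c)\,R_e\Theta R_e = \frac{|\mu|^2 R_e\Theta R_e}{1+c}\,.
\end{equation}
The numerator is homogeneous of degree two in $\mu$ and smooth away from $\mu=0$. The resulting beam is therefore of class $C^{1,1}$ in $m$. It has $D=0$, so its rays through $o$ have no focal point anywhere in $I$.

As a check on \cref{eq:mean}, consider the solution of \Cref{s:exact}, for which $\p_a v/2 = m_a\lambda/\nu$. Moving away from $o$ along the front at fixed $U$, one has $\dd z = \dd t = \lambda\,\dd\xi$, and hence $m_a\dd y^a = \nu\,\dd\xi$. The emission value of $U$ then changes by $-\lambda\nu\,\dd\xi = -\lambda\, m_a\dd y^a$. Using $\dd(\lambda/\nu) = \dd\lambda/\nu^2$, together with $\lambda = 1$ and $q_0' = -2\sin^2\theta\;\Theta(e,e)$ at $o$, one finds
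\begin{equation}
	\label{eq:normalD}
	D_{ab} = \frac{\lambda^4q_0'}{2\nu^2}\,m_a m_b = -(1+c)^2\,\Theta(e,e)\,e_a e_b\,.
\end{equation}
Since $\langle\Theta(e,e)\,e\otimes e\rangle = (2\Theta + \id\tr\Theta)/8$, this gives $\langle B_0\rangle = -\tfrac12\id\tr\Theta$, which is indeed free of shear.

\subsection{Weak Bursts}

Let $h(U)$ be a fixed smooth, symmetric and trace-free matrix of compact support. Let $E$ solve
\begin{equation}
	E'' = \tfrac12\,\varepsilon\,h''E\,,\qquad E = \id \text{ before the burst.}
\end{equation}
Then $\gamma = E^{\mathsf T}E$ is an exact vacuum solution wherever $E$ is invertible \cite[Sect.~2]{Harte}. During the burst, iteration gives $E = \id + \varepsilon h/2 + O(\varepsilon^2)$ and $E' = \varepsilon h'/2 + O(\varepsilon^2)$. Afterwards, $E$ is affine in $U$ with slope $O(\varepsilon^2)$. The chart therefore covers all $U < \text{const}/\varepsilon^2$, and $\gamma = \id + O(\varepsilon)$ as long as $|U| = O(1/\varepsilon)$.

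Choose $U_0$ such that $|h'| := (h_+'^2 + h_\times'^2)^{1/2}$ is non-zero there. Normalising $\gamma(U_0)$ to $\id$ changes the following quantities only within the stated errors. The eigenvalues of $\Theta$ are $\pm\varepsilon|h'|/2 + O(\varepsilon^2)$. For $U_\pm = U_0\pm\Delta$ with $\Delta = O(1/\varepsilon)$, one has $G_\pm = \Delta\,(\id+O(\varepsilon))$. Hence \cref{eq:criterion} can be satisfied by some $\beta$ precisely for $\Delta$ up to
\begin{equation}
	\label{eq:delta}
	\Delta_{\max} = \frac{2+O(\varepsilon)}{\varepsilon\,|h'(U_0)|}\,.
\end{equation}
\emph{For any $\Delta > \Delta_{\max}$, every twice differentiable beam has focal points with $|U-U_0|<\Delta$, in directions arbitrarily close to $n$. The value $\Delta_{\max}$ is optimal.} For collimated beams, or more generally if $\beta = O(\varepsilon^2)$, the first inequality in \eqref{eq:criterion} gives the same bound \eqref{eq:delta} for the future alone.

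Normal emission has $\beta = -\tfrac12\tr\Theta = O(\varepsilon^2)$. By \cref{eq:focal,eq:normalD}, its worst azimuth focuses at $U - U_0 = (1+O(\varepsilon))/(2\varepsilon|h'|)$ in the limit $\theta\to0$. The data of Ref.~\cite{MP} thus fall short of the smooth optimum by a factor of four. By contrast, the less regular solutions \eqref{eq:relabelled} and \eqref{eq:c11} have no focal points in the entire chart, which extends to $U$ of order $1/\varepsilon^2$.

\section{Maxwell's Equations}
\label{s:maxwell}

At finite wavelength, there are regular solutions on the whole chart. Assume $0\in I$, and write $\gamma = \zeta\bar\zeta$ with a complex one-form $\zeta = \zeta_a(U)\,\dd y^a$. Its phase can be chosen such that
\begin{equation}
	\zeta' = (L'/L)\,\zeta + \varsigma\,\bar\zeta\,,\qquad L>0\,,\quad L(0)=1\,.
\end{equation}
For a constant transverse wave vector, write $p_a\dd y^a = P\zeta + \bar P\bar\zeta$. Then $4|P|^2 = \gamma^{ab}p_ap_b$, and the constancy of $p_a$ gives $(LP)' = -\bar\varsigma L\bar P$.

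The two-form
\begin{equation}
	\label{eq:field}
	F = \exp(ip_ay^a)\left[f_0\,\dd U\wedge\zeta + f_1\,(\dd U\wedge\dd V + \bar\zeta\wedge\zeta) + f_2\,\bar\zeta\wedge\dd V\right]
\end{equation}
is self-dual, so its real part solves the source-free Maxwell equations if $\dd F = 0$. For $f_j = f_j(U,V)$, this condition reads
\begin{align}
	\label{eq:maxwellV}
	\p_V f_0 &= iPf_1 - \bar\varsigma f_2\,, & \p_V f_1 &= iPf_2\,,\\
	\label{eq:maxwellU}
	\p_U(L^2f_1) &= i\bar PL^2f_0\,, & \p_U(Lf_2) &= i\bar PLf_1\,.
\end{align}
As is familiar for pp-waves \cite{Kulitskii}, one component decouples: $\chi = Lf_2$ satisfies $\p_U\p_V\chi = -|P|^2\chi$.

Instead of separating the variable $V$, we impose the characteristic data
\begin{equation}
	f_0(U,0) = \exp(-i\omega U)\,,\qquad f_1(0,0) = r\,,\qquad f_2(0,V) = r^2\exp(-i\varpi V)\,,
\end{equation}
where $\omega\neq0$, $r = -\bar P(0)/\omega$ and $\varpi = |P(0)|^2/\omega$. In flat space, these are the data of the circularly polarised plane wave $f_j = r^j\exp(-i\omega U - i\varpi V)$, and the two signs of $\omega$ give the two helicities.

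On $V=0$, the first equation in \eqref{eq:maxwellU} fixes $f_1$ to be
\begin{equation}
	\mathring f_1(U) = L^{-2}\left(r + i\int_0^U \bar PL^2\exp(-i\omega U')\,\dd U'\right).
\end{equation}
The equation for $\chi$ is solved by Riemann's method \cite{CH}. Put
\begin{equation}
	\mathcal J(w) = \sum_{j\geq0}\frac{(-w/4)^j}{(j!)^2}\,,\qquad
	Q(U',U) = p_ap_b\int_{U'}^U\gamma^{ab}\,\dd U''\,,
\end{equation}
so that $\mathcal J(w)$ is the Bessel function of order zero at $\sqrt w$. The solution is
\begin{equation}
\label{eq:maxwell solution}
\begin{aligned}
	Lf_2 &= r^2\mathcal J\big(VQ(0,U)\big)
	- i\varpi r^2\int_0^V \exp(-i\varpi V')\,\mathcal J\big((V-V')Q(0,U)\big)\,\dd V'\\
	&\quad + i\int_0^U(\bar PL\mathring f_1)(U')\,\mathcal J\big(VQ(U',U)\big)\,\dd U'\,,\\
	f_1 &= \mathring f_1 + iP\int_0^V f_2\,\dd V'\,,\qquad
	f_0 = \exp(-i\omega U) + \int_0^V(iPf_1-\bar\varsigma f_2)\,\dd V'\,.
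\end{aligned}
\end{equation}
Indeed, each term of $Lf_2$ solves the equation for $\chi$, because $w\mathcal J''+\mathcal J' = -\mathcal J/4$. The data are attained because $\mathcal J(0)=1$. The equations \eqref{eq:maxwellV} hold by construction, and the equations \eqref{eq:maxwellU} hold on $V=0$. The latter then hold everywhere, since
\begin{align}
	\p_V\big[\p_U(Lf_2) - i\bar PLf_1\big] &= \p_U\p_V\chi + |P|^2\chi = 0\,,\\
	\p_V\big[\p_U(L^2f_1) - i\bar PL^2f_0\big] &= i\chi\,\big[(LP)' + \bar\varsigma L\bar P\big] = 0\,,
\end{align}
where the second line uses the conclusion of the first.

The quantities $P$, $\bar P$, $r$, $\varpi$ and $Q$ are polynomials in $p_a$, and $\mathcal J$ is entire. \emph{The exact field given by \cref{eq:field,eq:maxwell solution} is thus defined on the whole Rosen chart and extends to an entire function of $p_a$.} In the parallel case $p_a=0$, it reduces to $F = \exp(-i\omega U)\,\dd U\wedge\zeta$. No gauge choice or high-frequency approximation is involved.

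\section{Conclusion}

The resolution of the parallel limit proposed in Ref.~\cite{MP} extends from first order to plane waves of any amplitude and waveform, with smooth dependence on the direction. Its first-order form has an error bound that is uniform in the angle, and the exact eikonal ends at an explicitly known caustic.

Such caustics are the price of smoothness. The ambiguity of the earlier expressions can be removed without them if one accepts limited differentiability. Once two derivatives are required, the mean shear of the wave fronts must vanish, and \cref{eq:criterion} determines exactly how far they can propagate without focusing. The distances involved are far beyond the size of present detectors, so the first-order description of those is unaffected.

Our analysis is confined to a single Rosen chart. The sufficiency of \cref{eq:criterion} concerns the rays through a given event, and not the global regularity of an infinitely wide beam. The Maxwell fields of \Cref{s:maxwell} are specified on null hypersurfaces; we have not obtained a closed form for the field emitted from the timelike plane $\Sigma$.

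\end{document}
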